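\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\def\F{\mathbb{F}_2}

\begin{document}
\title{White's unique exchange conjecture for regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two pairs of bases of a regular matroid with the same multiset union are connected by unique symmetric exchanges. An exchange is called unique if one of its two elements has no other exchange partner. Combined with a recent theorem of Ercan, this gives the same statement for sequences of bases of any length, as White conjectured in 1980.
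\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction and statement of main results}

\subsection{Notation}
Let $M$ be a matroid on a finite set $E$, with rank function $r$. Our reference for matroids is \cite{Ox}. Given bases $A$ and $B$, elements $e\in A\setminus B$ and $f\in B\setminus A$ are \emph{partners} if $A-e+f$ and $B-f+e$ are bases. Passing to these two bases is a \emph{symmetric exchange}. It is a \emph{unique exchange} if $f$ is the only partner of $e$, or $e$ is the only partner of $f$. Two sequences of bases of the same length are \emph{compatible} if their multiset unions agree.

A \emph{coloring} of $M$ is a partition of $E$ into a red basis and a blue basis. A \emph{wall} is a partition $(I,R)$ of $E$ into an independent set $I$ of size $r(E)-1$ and a spanning set $R$ of size $r(E)+1$. For a wall, $K$ always denotes the cocircuit $E\setminus\operatorname{cl}(I)$, and $C$ the only circuit in $R$. The sets $I+e$ and $R-e$ are both bases exactly when $e\in K\cap C$, and the partners of $e$ are then the other elements of $K\cap C$. Call the wall \emph{narrow} if $|K\cap C|=2$. Thus a unique exchange is a passage between the two partitions into bases given by a narrow wall. In particular it is reversible.

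Two colorings are \emph{equivalent} if they are connected by unique exchanges. We are interested in the following property of $M$:
\begin{itemize}
\item[(U)] Any two colorings of $M$ are equivalent.
\end{itemize}
Since $M$ and $M^*$ have the same colorings, (U) is invariant under duality.

We will use the matroid union theorem in this form: if $M_1$ and $M_2$ are matroids on $E$ and $|X|\le r_1(X)+r_2(X)$ for all $X\subseteq E$, then $E$ is the disjoint union of an independent set of $M_1$ and one of $M_2$.

\subsection{Statement of main results}
The following theorem is proved in \S\ref{s:main}.

\begin{thm}\label{main}
Any two compatible ordered pairs of bases of a regular matroid are connected by a sequence of unique exchanges.
\end{thm}

Ercan \cite[Theorem A(i)]{Er} has shown in a recent preprint that, in a regular matroid, compatible sequences of any length are connected by symmetric exchanges, each between two members of the sequence. Applying Theorem \ref{main} to each of these exchanges, we obtain

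\begin{cor}\label{seq}
Any two compatible sequences of bases of a regular matroid are connected by unique exchanges, each between two members of the sequence.
\end{cor}

This is the only place where \cite{Er} is used.

\begin{rem}
Corollary \ref{seq} is the unique exchange conjecture of White \cite{Wh}. McGuinness \cite{Mc} proved that two distinct bases of a regular matroid admit at least one unique exchange. Andres, Hochst\"attler and Merkel \cite{AHM} studied the problem for graphs as a game and treated wheels. Bingmann \cite{Bi} analyzed it further for graphs, where he left it open.
\end{rem}

\begin{rem}
Without the word ``unique,'' Theorem \ref{main} is due to Farber, Richter and Shank \cite{FRS} for graphic matroids, and to B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{BMS} for regular ones. By an example of Larson \cite{La}, even this weaker statement fails for binary matroids.
\end{rem}

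The sequences in \cite{BMS} have length quadratic in the rank. Our proof gives no such bound.

\begin{ques}
Do polynomially many unique exchanges suffice in Theorem \ref{main}?
\end{ques}

\subsection{The inductive form of Theorem \ref{main}}\label{ss:diag}
We work with a presentation of regular matroids that is preserved by minors and duality. Let $L\subset\F^3$ be the two-dimensional space of vectors of even weight. For a set $F$ of edges of a graph, $\partial F$ is its boundary modulo $2$.

\begin{defn}
A \emph{diagram} is a finite tree, each of whose nodes carries a copy of the matroid $R_{10}$, a graph of \emph{flow type}, or a graph of \emph{tension type}. The elements of a graph node are its edges. Each edge of the tree is one of the following:
\begin{itemize}
\item a \emph{simple link}, that is, an element shared by its two nodes and by no others;
\item a \emph{triple link} between two graph nodes, that is, an ordered triple $(x_1,x_2,x_3)$ of vertices, not necessarily distinct, in each of the two graphs.
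\end{itemize}
Every other element belongs to exactly one node and is called \emph{real}.

Consider the ways to choose a set $F$ of elements, together with a vector $d\in L$ for each triple link, so that the part $F_t$ of $F$ at each node $t$ satisfies the following.
\begin{itemize}
\item At a copy of $R_{10}$, the set $F_t$ is a cycle, that is, a disjoint union of circuits.
\item At a flow node, $\partial F_t$ is the sum of $d_1x_1+d_2x_2+d_3x_3$ over the triple links at $t$.
\item At a tension node, there is an $\F$-valued function $\pi$ on the vertices such that $F_t$ is the set of edges $ab$ with $\pi(a)\ne\pi(b)$, and $d_i=\pi(x_j)+\pi(x_k)$ for each triple link at $t$ and $\{i,j,k\}=\{1,2,3\}$.
\end{itemize}
The real parts of these sets $F$ form the cycle space of a binary matroid, the \emph{matroid of the diagram}.
\end{defn}

\begin{thm}\label{mains}
The matroid of every diagram has property {\rm(U)}.
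\end{thm}

\subsection{Organization of the paper}
The plan is to replace a leaf of the diagram by a piece with at most six elements, which its neighbor can absorb. The idea of working at a graphic leaf of a decomposition tree, after dualizing if needed, comes from \cite{Mc,BMS}.

In \S\ref{s:leaf} we study exchanges at leaves of spanning trees. Such exchanges were considered in \cite{Bi}, and the reduction at vertices of degree two and three is the one used in \cite{FRS}. The main new tool is Proposition \ref{dich}. In \S\ref{s:side} we carry out the replacement, and in \S\ref{s:main} we deduce the two theorems. The proofs of five lemmas are postponed to \S\ref{s:lemmas}.

\section{Leaf moves in graphs with terminals}\label{s:leaf}

Every definition and statement below also applies with the two colors interchanged.

\subsection{Splits, frames and states}
Let $G$ be a graph, possibly with parallel edges, with vertex set $V$ and a set $T\subseteq V$ of two or three \emph{terminals}. The other vertices are \emph{inner}. Write $e(S)$ for the number of edges with both ends in $S\subseteq V$. The \emph{excess} of $S$ is $e(S)-2|S\setminus T|$, and the excess $\varepsilon$ of $G$ is that of $V$. We always assume that
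\[
|T|=3\ \text{ and }\ \varepsilon\in\{1,2,3\},\qquad\text{or}\qquad |T|=2\ \text{ and }\ \varepsilon=1 .
\]
A set $S$ with $|S|\ge2$ is \emph{tight} if $e(S)=2|S|-2$. The graph is \emph{sparse} if $e(S)\le 2|S|-3$ whenever $|S|\ge2$.

A \emph{split} of $G$ is a partition of its edges into a red forest and a blue forest on $V$ such that every component of either forest contains a terminal. In a split, both colors induce spanning trees on every tight set. A graph with a split is sparse exactly when it has no tight set. A terminal is \emph{red-isolated} if it meets no red edge of $G$. A split is \emph{separated} if one terminal is red-isolated and a different one is blue-isolated.

A \emph{frame} consists of a red forest and a blue forest on $T$, made of new edges, with $2|T|-2-\varepsilon$ edges in all. Let $\widehat G$ be $G$ together with the frame. A \emph{state} is a split for which both colors are spanning trees of $\widehat G$. The frame is \emph{mixed} if it has exactly one edge of each color, which forces $\varepsilon=2$. Otherwise it is \emph{nested}. A terminal is \emph{red-free} if it meets no red frame edge.

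Suppose $u$ is a leaf of the red tree of $\widehat G$, with red edge $e$. This edge closes a cycle with the blue tree. The \emph{red leaf move at $u$} interchanges the colors of the two edges of that cycle at $u$. The result is again a pair of spanning trees, and the red leaf move at $u$ undoes it.

A leaf move is \emph{safe} if $u$ is inner, or if $|T|=3$ and its cycle contains no frame edge. Safe moves take states to states. We write $\sigma\approx\sigma'$ if the states $\sigma$ and $\sigma'$ are connected by safe moves.

\subsection{Reducts and lifts}
A vertex $v$ is \emph{removable} if it is inner of degree $2$ or $3$, or if $\varepsilon=3$ and $v$ is a terminal of degree $2$ that meets no frame edge. Suppose that $v$ is removable and its edges go to distinct neighbors.

If $v$ has degree $2$, the \emph{reduct at $v$} is $G-v$. It has two terminals when $v$ is a terminal. A state of $G-v$ has two \emph{lifts}, obtained by giving the two edges at $v$ different colors. They differ by a safe move at $v$.

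If $v$ has neighbors $a,b,c$, there are three \emph{reducts at $v$}, namely $G_{ab}=G-v+ab$ and likewise $G_{ac}$ and $G_{bc}$. In the \emph{lift} of a state of $G_{ab}$, the edges $va$ and $vb$ take the color of the new edge $ab$, and $vc$ takes the other color.

Every state of $G$ is a lift of a state of some reduct at $v$. The same rules lift splits, and partitions of $\widehat G$ into two spanning trees.

\begin{lemma}\label{lift}
Consider a red leaf move, safe or not, at a vertex $u$ of a reduct at $v$, and let $D$ be its cycle. Any lift of its starting position can be taken to any lift of its result by leaf moves at $v$ and red leaf moves at $u$, where the cycles of the latter use only edges of $D$ and edges at $v$. In particular, if $\tau\approx\tau'$ in the reduct, then their lifts are related by $\approx$.
\end{lemma}

This is proved in \S\ref{ss:lift}.

Call $G$, with its frame, \emph{basic} in either of the following two cases:
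\begin{itemize}
\item $G$ has no inner vertices and no parallel edges;
\item the frame is mixed, and the red-free terminal and the blue-free terminal are distinct and both have degree $1$ in $G$.
\end{itemize}
Recursively, a state $\sigma$ is \emph{reducible at $v$} if $\sigma\approx\sigma'$ for a lift $\sigma'$ of a reducible state of a reduct at $v$. It is \emph{reducible} if it is reducible at some vertex or $G$ is basic.

If $S$ is tight in $G$, then $S-v$ is tight in every reduct at $v$ that has a state. A basic graph with a nested frame has no tight set. Hence:
\begin{equation}\label{redsparse}
\text{if the frame is nested and $G$ has a reducible state, then $G$ is sparse.}
\end{equation}

\subsection{A dichotomy}
Given a state $\sigma$, call an edge \emph{movable} if it takes both colors among the states $\sigma'\approx\sigma$. A tight set is movable if all its edges are.

\begin{prop}\label{dich}
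Every state $\sigma$ is reducible or has a movable tight set. More precisely, if $v$ is any removable vertex, then $\sigma$ is reducible at $v$ or has a movable tight set.
\end{prop}

\begin{proof}
We use induction on $|V|+|T|$.

\smallskip
\emph{Case 1: $v$ is a removable vertex.}
If two edges at $v$ are parallel, a safe move at $v$ interchanges their colors, so their ends form a movable tight set. Assume then that the neighbors of $v$ are distinct. If $v$ has degree $2$, apply the inductive hypothesis to $G-v$ and use Lemma \ref{lift}.

Now let $v$ have neighbors $a,b,c$, and suppose that both conclusions fail. Say $\sigma$ is a lift from $G_{ab}$. By induction, the corresponding state of $G_{ab}$ has a movable tight set $X$. It contains $a$ and $b$, since otherwise $X$ is a movable tight set of $G$. It avoids $c$, since otherwise $X+v$ is one. Thus in $G$ the set $X$ spans $2|X|-3$ edges, all movable. The three edges at $v$ are movable too, because the new edge $ab$ is.

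The leaf move at $v$ turns $\sigma$ into a lift from another reduct, say $G_{ac}$. In the same way this gives a set $Y$ that contains $a$ and $c$, avoids $b$, and spans $2|Y|-3$ edges, all movable.

Suppose $|X\cap Y|\ge2$. The set $X\cap Y$ is not tight, as its edges are movable. So at least $2|X\cup Y|-3$ edges lie in $X$ or in $Y$. With the edges at $v$, they make $(X\cup Y)+v$ tight, and this set can span no further edge. It is therefore movable, a contradiction. Hence $X\cap Y=\{a\}$.

In $G_{ab}$, some sequence of safe moves changes the color of the new edge $ab$. Consider the move at which this happens. As $X$ is tight in $G_{ab}$, both exchanged edges lie in $X$, so the edges of $Y$ keep their colors. One color, say red, induces a spanning tree on $Y$, and the new edge is red either just before or just after the move. In the lift of that state, the red path from $v$ to $c$ starts with $va$. The blue leaf move at $v$ therefore produces a lift from $G_{bc}$.

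We obtain a third set $W$, which contains $b$ and $c$, avoids $a$, and spans $2|W|-3$ edges, all movable. As before, $W\cap X=\{b\}$ and $W\cap Y=\{c\}$. Counting edges shows that $(X\cup Y\cup W)+v$ is a movable tight set, a contradiction.

\smallskip
\emph{Case 2: there is no removable vertex.}
We may assume that $G$ is not basic. Every inner vertex has degree at least $4$, so the degrees of the terminals add up to at most $2\varepsilon$.

Suppose first that $\varepsilon\le2$ and there is no inner vertex. Then $G$ consists of two parallel edges and the frame is mixed. The red leaf move at the red-free terminal is safe and interchanges the two edges, so we are done.

In the remaining cases we find a nonempty set $Z$ with $e(Z)=2|Z|-2$, a terminal $t\notin Z$, and two \emph{flags}, each a pair consisting of a vertex of $Z$ and a color. The terminal $t$ will be free in some color and have exactly two edges, one of each color, both ending in $Z$.

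Let $\varepsilon\le2$, and let $Z\neq\varnothing$ be the set of inner vertices. Since $e(Z)\le2|Z|-2$, at least four edges join $Z$ to $T$. It follows that $\varepsilon=2$, that $e(Z)=2|Z|-2$, and that these four are the only edges at terminals. Both colors connect $Z$, so a terminal has at most one edge of each color, and some terminal has degree $2$. If no terminal of degree $2$ were free in either color, the frame would be mixed and $G$ would be basic. So we can choose $t$. The flags record the ends in $Z$, and the colors, of the two edges at the other terminals.

Let $\varepsilon=3$, with red frame edge $yz$ and third terminal $x$. Then $x$ has degree at least $3$. Both $y$ and $z$ have a blue edge, and one of them, say $y$, has a red edge in $G$. Hence $y$ has degree $2$ and $z$ has degree $1$. The set $V-z$ is tight, so it spans both edges at $y$. Take $t=y$ and $Z=V\setminus\{y,z\}$, with blue flags at $x$ and at the neighbor of $z$.

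In both cases a safe move at $t$ interchanges its two edges. If they are parallel we are done. Otherwise $|Z|\ge2$, so $Z$ is tight. Add a third flag in such a way that both colors occur, say blue twice and red once. Form a graph from $G[Z]$, all of whose vertices are now inner, by adding two terminals $y'$ and $z'$. Join them by blue edges to the two blue flags, one each, and join $y'$ by a red edge to the red flag. With the red frame edge $y'z'$, this is a state of a graph of excess $1$.

By induction and \eqref{redsparse}, this state has a movable tight set. Every safe move in the new graph is made at a vertex $u\in Z$, in a color $\kappa$ such that $(u,\kappa)$ is not a flag, and its cycle lies in $Z$. So the movable tight set lies in $Z$. Each such move is also a safe move in $G$, provided that we first interchange the edges at $t$ if the one of color $\kappa$ ends at $u$. The set is therefore movable for $\sigma$.
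\end{proof}

\subsection{Nested frames}
We need the following existence statement, proved in \S\ref{ss:iso}. Let $H$ be a graph and $S$ a nonempty set of vertices. An \emph{$S$-partition} divides the edges into a blue forest of $H$ and a red forest of $H/S$, the graph in which $S$ is identified to one vertex.

\begin{lemma}\label{iso}
Suppose that $H$ has an $S$-partition in which one color is a spanning tree and the other has two components. Let $a$ be a vertex.
\begin{enumerate}
\item[(i)] There is an $S$-partition whose disconnected color separates $a$ from every vertex $b$ for which $H+ab$ has an $S$-partition.
\item[(ii)] If $|S|=1$ and $H$ is sparse, there is an $S$-partition in which $a$ is isolated in one color.
\end{enumerate}
\end{lemma}

\begin{prop}\label{nested}
If $G$ is sparse and the frame is nested, then any two states are related by $\approx$.
\end{prop}

\begin{proof}
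Use induction on $|V|$. If there is no removable vertex, then $G$ is basic by Proposition \ref{dich}. It is not a triangle, which has a removable terminal. So $\varepsilon\le 2$, one color of the frame spans $T=V$, and there is only one state. A removable vertex of degree $2$ is handled by induction and Lemma \ref{lift}.

Let $v$ be removable with neighbors $a,b,c$. By Proposition \ref{dich} and \eqref{redsparse}, every state is related to a lift from a sparse reduct at $v$. By induction, all lifts from one sparse reduct are related. It remains to connect two reducts, say $G_{ab}$ and $G_{ac}$, that both have states.

Assume that the frame has more red edges than blue ones. Let $H$ be $G-v$ with the ends of the blue frame edge identified, if there is such an edge. Let $S$ be the image of the set of terminals met by the red frame. Lemma \ref{iso}(i) colors $G-v$ so that, together with the frame, one color is a spanning tree and the other has two components, separating $a$ from $b$ and $c$. This extends to a state of $G_{ab}$ and to a state of $G_{ac}$. Their lifts differ by the leaf move at $v$.
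\end{proof}

\subsection{Mixed frames}
Proposition \ref{nested} fails for mixed frames. The following weaker statement will suffice.

\begin{prop}\label{mixed}
Let $G$ be sparse, with terminals $x,y,z$ and a mixed frame whose red edge is $yz$. Let $\sigma$ be a state.
\begin{enumerate}
\item[(i)] $\sigma\approx\sigma'$ for some separated state $\sigma'$.
\item[(ii)] If the blue frame edge meets $x$, then $\sigma\approx\sigma'$ for some state $\sigma'$ that admits a red leaf move at $x$ whose cycle contains the blue frame edge.
\item[(iii)] If the blue frame edge is $yz$, then safe moves and red leaf moves at $x$ lead from $\sigma$ to a state with $y$ red-isolated and $z$ blue-isolated. The same holds with $y$ and $z$ interchanged.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{dich}, $\sigma$ is reducible. So it is enough to prove the assertions for basic graphs and to show that they pass to lifts.

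In a basic graph, $\sigma'=\sigma$ satisfies (i) and (ii). In the situation of (iii), a basic graph consists of the edges $xy$ and $xz$, and the red leaf move at $x$ interchanges them.

A separated state of a reduct at $v$ gives a state of the larger graph with the same two isolated terminals. If $v$ has degree $2$, one of the two lifts will do. If $v$ has degree $3$, the lift will do unless, say, $v$ is a red leaf attached to the red-isolated terminal. In that case make the red leaf move at $v$. The blue-isolated terminal is not a neighbor of $v$, so it is unaffected. With Lemma \ref{lift}, this proves (i) and (iii).

For (ii), lift the move at $x$, which changes the color of the blue frame edge. The lifted sequence consists of leaf moves at $v$ and red leaf moves at $x$. Stop just before its first move that is not safe.
\end{proof}

\section{Replacing a graphic side}\label{s:side}

\subsection{Sides and walls}
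A \emph{side} is a finite family $E_1$ of vectors spanning an $\F$-space $V_1\supseteq L$. Its excess is $|E_1|-2\dim(V_1/L)$. The \emph{trace} of a subfamily is the intersection of its span with $L$. A \emph{split} is a partition of $E_1$ into two independent sets, each of which spans $V_1/L$. The dimensions of its two traces add up to the excess. When the excess is $2$, a split is \emph{pure} if its traces are $0$ and $L$, and \emph{mixed} if both are lines.

A connected graph with three terminals is a side. Here $V_1$ is the space of even sets of vertices, and $L$ is the space of even sets of terminals. The notions of excess and split agree with those of \S\ref{s:leaf}. We identify a line in $L$ with the pair of terminals that spans it.

Fix a side $N=(E_2,V_2)$, whose elements we call \emph{outer}. For a side $G=(E_1,V_1)$, let $N[G]$ be the binary matroid on $E_1\sqcup E_2$ obtained by gluing $V_1$ and $V_2$ along $L$. A coloring of $N[G]$ is a pair of splits, of $G$ and of $N$, whose traces are complementary in each color. We call the coloring pure or mixed if these splits are. When $G$ is a graph, the colorings with a given outer split are the states for a frame with the same traces as that split.

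Every safe move is a unique exchange of $N[G]$. Indeed, the fundamental cocircuit or the fundamental circuit of the leaf edge lies in $E_1$, so its partners are its partners in $\widehat G$, and there is only one. Proposition \ref{nested} now gives

\begin{cor}\label{outer}
If $G$ is a sparse graph, then any two colorings of $N[G]$ that have the same outer split and are not mixed are equivalent.
\end{cor}

Let $\Gamma$ be a side, and let $(I,R)$ be a wall of $N[\Gamma]$ such that $K\cap C$ contains an outer element. Write $I_i=I\cap E_i$ and $R_i=R\cap E_i$. Then $(I_1,R_1)$ is a split of $\Gamma$: the set $R_1$ is independent because $C$ meets $E_2$, and $I_1$ spans $V_1/L$ because $K$ meets $E_2$.

The span of $I$ meets $V_2$ in the sum of the span of $I_2$ and the trace of $I_1$. A subset of $R_2$ extends to a cycle in $R$ exactly when its sum lies in the trace of $R_1$. We therefore have the following \emph{transfer principle}: if $(I_1,R_1)$ is replaced by a split of another side $G$ with the same traces, the result is a wall of $N[G]$ with the same sets $K\cap E_2$ and $C\cap E_2$.

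Let $\omega$ be the nonzero functional vanishing on $I$, and let $d\in L$ be the sum of $C\cap E_2$. If $\omega|_L=0$ then $K\cap E_1=\varnothing$, and if $d=0$ then $C\cap E_1=\varnothing$. In these cases a narrow wall stays narrow under transfer. Otherwise we say that the wall \emph{crosses}, and we call $|K\cap C\cap E_1|$ its \emph{crossing number}. This number has the parity of $\omega(d)$, and it is at most $1$ if the wall is narrow.

For a crossing wall and a graphic side, let $w$ be the terminal such that $\omega$ vanishes on the opposite pair. Then $K\cap E_1$ consists of the edges leaving the component of $w$ in $I_1$, and $C\cap E_1$ is the path in $R_1$ between the two terminals of $d$.

\subsection{Odd excess}
Let $\Delta$ be the triangle on the terminals. A \emph{tripod} is an inner vertex joined to the three terminals, and $Y$ denotes the graph consisting of one tripod.

\begin{lemma}\label{double}
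Let $G$ be connected and sparse of excess $1$, with terminals $x,y,z$. Suppose that
\begin{equation}\label{cosparse}
\text{every nonempty set $W$ of inner vertices meets at least $2|W|+1$ edges.}
\end{equation}
Then $G$ has a split $(I_1,R_1)$ with traces $0$ and $yz$ in which $y$ is isolated in $I_1$.
\end{lemma}

The proof is in \S\ref{ss:double}.

\begin{prop}\label{odd}
Let $G$ be a connected sparse graph with three terminals. Then $N[G]$ has {\rm(U)} in each of the following cases:
\begin{enumerate}
\item[(i)] $\varepsilon=3$, and $N[\Delta]$ has {\rm(U)};
\item[(ii)] $\varepsilon=1$, condition \eqref{cosparse} holds, and $N[Y]$ has {\rm(U)}.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $N[G]$ has a coloring, and let $\Gamma$ be $\Delta$ or $Y$, respectively. Every outer split that occurs in $N[G]$ also occurs in $N[\Gamma]$. By Corollary \ref{outer}, it suffices to transfer each narrow wall of $N[\Gamma]$ with an outer element in $K\cap C$ to a narrow wall of $N[G]$.

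(i) By Lemma \ref{iso}(ii), for each terminal there is a split of $G$ into a spanning tree and a forest in which that terminal is isolated. This realizes every pair of traces, and settles the walls that do not cross. For a crossing wall, $I_1$ is the edge of $\Delta$ opposite to $w$. If $w\notin d$ the crossing number is $2$, so $w\in d$. The split of $G$ that isolates $w$ then gives crossing number $1$.

(ii) Lemma \ref{double} realizes every pair of traces. For a crossing wall, $R_1$ is the path in $Y$ between the terminals of $d$, and $I_1$ is the third edge. Again $w\notin d$ would give crossing number $2$. So $w\in d$, and we use Lemma \ref{double} with $y=w$ and $yz=d$.
\end{proof}

\subsection{Excess two}
A \emph{unit} is a tripod or an edge between two terminals. A \emph{gadget} is a simple graph consisting of two units. There are three kinds: two edges, an edge and a tripod, and the graph $\Theta=K_{2,3}$ formed by two tripods.

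We also need the side $\Theta^*$. Its space is $(L\oplus L\oplus L)/\{(d,d,d):d\in L\}$, with $L$ embedded as the third summand. Its elements are the nonzero vectors of the first two summands, which form two triangles.

\begin{prop}\label{even}
Let $N$ have excess $2$ and a pure split. Suppose that $N[\Gamma]$ has {\rm(U)} for all gadgets $\Gamma\ne\Theta$, and for at least one of $\Gamma=\Theta$ and $\Gamma=\Theta^*$. Then $N[G]$ has {\rm(U)} for every connected sparse graph $G$ of excess $2$.
\end{prop}

The proof uses four lemmas.

\begin{lemma}\label{pure}
Consider a family $E_1$ of $2\dim V_1-2$ vectors in $V_1\supseteq L$ such that $|X|\le2r(X)-1$ for all nonempty $X\subseteq E_1$. The following are equivalent: {\rm(a)} there is a split; {\rm(b)} $|X|\le 2r(X)-2$ whenever $X$ has trace $L$; {\rm(c)} there is a pure split.
\end{lemma}

\begin{proof}
If $X$ has trace $L$, a color whose trace has dimension $j$ contains at most $r(X)-2+j$ elements of $X$. So (a) implies (b). The union theorem, applied to the images of $E_1$ in $V_1$ and in $V_1/L$, shows that (b) implies (c). Finally (c) implies (a).
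\end{proof}

\begin{lemma}\label{exact}
Let $G$ be a sparse graph of excess $2$ that has a split. Some sequence of reducts leads from $G$ to a gadget $\Gamma$ and has the following property: if a terminal is red-isolated in a split of $\Gamma$, then it is red-isolated in some iterated lift of that split to $G$.
\end{lemma}

This is proved in \S\ref{ss:exact}. Note that lifting preserves traces, and only subdivides the monochromatic paths between terminals.

\begin{lemma}\label{gadget}
Consider a crossing wall of $N[\Gamma]$.
\begin{enumerate}
\item[(i)] Let $\Gamma$ be a gadget. If the crossing number is $0$, or if $I_1$ and $R_1$ have distinct lines as traces, then $w$ is isolated in $I_1$.
\item[(ii)] If $\Gamma=\Theta^*$, the crossing number is not $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a split, two edges of a tripod lie in one part and the third lies in the other. Suppose the traces are distinct lines. Then one unit carries the $I_1$-path, which avoids $w$, and the other carries the $R_1$-path, which ends at $w$. Neither has an edge of $I_1$ at $w$.

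Suppose the crossing number is $0$. Then the $R_1$-path joins the other two terminals $t,t'$ and avoids the component of $w$ in $I_1$. It cannot run through a tripod, whose center would lie in that component. So it is the edge $tt'$. A tripod whose edge at $w$ lay in $I_1$ would close a cycle with $tt'$ in $R_1$.

(ii) The functional $\omega$ is nonzero on one of the two triangles. Two elements of that triangle lie in $K$, and the third lies in $I_1$. Since $d\neq0$, the circuit $C$ meets both triangles, so it meets $K\cap E_1$.
\end{proof}

\begin{lemma}\label{toggle}
Let $G$ be sparse of excess $2$. Fix a mixed outer split, with red part $I_2$ of trace $yz$ and blue part $R_2$. Let $D\subseteq R_2$ be the set whose sum is a nonzero vector of $L$, and let $D'$ consist of the elements of $D$ outside the span of $I_2$.
\begin{enumerate}
\item[(i)] If $D'=\{s\}$, every coloring of $N[G]$ with this outer split is equivalent to a pure coloring with outer split $(I_2+s,R_2-s)$.
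\item[(ii)] If $D'=\varnothing$, then $R_2$ has trace $yz$, and every red leaf move at the third terminal $x$ is a unique exchange.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $I_2$ spans a hyperplane of $V_2$, so $R_2$ has trace $yz$ exactly when $|D'|$ is even. Suppose that $x$ is a red leaf, with edge $e$, and that the cycle of the leaf move contains the blue frame edge. Take the wall whose set $I$ is the red basis without $e$. Then $K\cap C$ consists of $D'$ and the edges of $G$ at $x$ that lie on the cycle.

In case (ii) these are two edges, so the wall is narrow. The other red leaf moves at $x$ are safe. In case (i) the frame edge meets $x$, so $K\cap C=\{e,s\}$. Proposition \ref{mixed}(ii) lets us reach such a state, and we exchange $e$ with $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
When we consider a narrow wall, we may assume that $I$ is red.

\smallskip
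\emph{Step 1: every coloring of $N[G]$ is equivalent to a pure one.}
By Proposition \ref{mixed}(i), we may start from a mixed coloring whose split of $G$ is separated. The traces of that split are two distinct pairs of terminals. Let $\Gamma$ be the gadget with these two edges. In $N[\Gamma]$, follow a sequence of unique exchanges from the corresponding coloring until it first becomes pure. We imitate the sequence in $N[G]$, keeping the same outer split and a separated split of $G$ with the same traces.

Suppose both exchanged elements are outer. The wall does not cross, since its crossing number would be odd. So it transfers to the current split of $G$.

Suppose neither is outer. Then the two edges of $\Gamma$ change colors, and the hypothesis of Lemma \ref{toggle}(ii) holds. By Proposition \ref{mixed}(iii), we reach a separated split with the traces interchanged.

Suppose exactly one is outer, so that the crossing number is $1$. If $(I_1,R_1)$ is mixed, transfer the wall to the current split of $G$. There $w$ is red-isolated, so the wall stays narrow and leads to a pure coloring. If $(I_1,R_1)$ is pure, Lemma \ref{toggle}(i) leads to a pure coloring.

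\smallskip
\emph{Step 2: $N[\Theta]$ has {\rm(U)}.}
We may assume that $N[\Theta^*]$ has (U). Say that colorings of $N[\Theta]$ and $N[\Theta^*]$ \emph{match} if they have the same outer split and the same traces on the other side. We claim that if $\chi$ matches one coloring of a narrow wall of $N[\Theta^*]$, then $\chi$ is equivalent to a coloring that matches the other.

If neither exchanged element is outer, only the mixed case needs an argument. There each color has its path in one tripod of $\Theta$. A safe move at the center of that tripod switches the trace between the two lines allowed by the frame.

If an exchanged element is outer and the wall does not cross, transfer it to the split of $\chi$. If it crosses, its crossing number is $1$ by Lemma \ref{gadget}(ii). When $(I_1,R_1)$ is mixed, its traces are distinct, and by Lemma \ref{gadget}(i) the wall stays narrow under transfer to any split of $\Theta$ with these traces. When $(I_1,R_1)$ is pure, Lemma \ref{toggle}(i) applies. In both cases the claim follows from Corollary \ref{outer}, since $\Theta$ has a split with any prescribed pair of lines as traces.

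As $\Theta^*$ has a pure split, the claim and Corollary \ref{outer} show that all pure colorings of $N[\Theta]$ are equivalent. Step 1 completes the argument.

\smallskip
\emph{Step 3: all pure colorings of $N[G]$ are equivalent.}
We may assume that $G$ has a split. Take $\Gamma$ from Lemma \ref{exact}. By Step 2, $N[\Gamma]$ has (U). For a coloring $\chi$ of $N[\Gamma]$, keep its outer split and lift its split of $\Gamma$ to $G$. By Lemma \ref{lift}, all such lifts lie in one equivalence class $[\chi]$. By Corollary \ref{outer}, every pure coloring of $N[G]$ lies in some $[\chi]$. It remains to show that $[\chi]$ is the same for the two colorings of a narrow wall.

First suppose an exchanged element is outer. A wall that does not cross transfers to any lift of $(I_1,R_1)$. If the crossing number is $1$ and $(I_1,R_1)$ is pure, use Lemma \ref{toggle}(i) and Corollary \ref{outer}. In the other cases $w$ is isolated in $I_1$, by Lemma \ref{gadget}(i). Transfer the wall to a lift in which $w$ is still isolated. The crossing number is unchanged, so the new wall is narrow. Each of its two colorings has the required outer split and is either a lift or pure, so it lies in the required class.

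Now suppose that the exchanged elements $e,f$ are both edges of $\Gamma$. By Corollary \ref{outer} we may assume that the frame is mixed. Let $x$ be the red-free terminal. If some component of $I_1$ contains no terminal, it is a single inner vertex, and the exchange is a safe move there. Otherwise $K\cap E_1$ consists of the edges leaving the component $U$ of $x$ in $I_1$.

If $C$ passes through an inner vertex of $U$, then $e$ and $f$ are its two edges in $R_1$, and the exchange is a blue leaf move at that vertex. If not, $e$ and $f$ both meet $x$. Terminals of a gadget have degree at most $2$, so $U=\{x\}$ and the exchange is a red leaf move at $x$. Either it is safe, or its cycle contains the frame edge and the hypothesis of Lemma \ref{toggle}(ii) holds. In all these cases Lemma \ref{lift} turns the move into a sequence of unique exchanges of $N[G]$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{mains}}\label{s:main}

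\subsection{Two reductions}\label{ss:two}
Let $M$ have a coloring, and suppose that $\varnothing\ne X\subsetneq E$ satisfies $|X|=2r(X)$. Then the colorings of $M$ are the pairs consisting of a coloring of $M|X$ and one of $M/X$, and partners are computed within each factor. So $M$ has (U) if these two minors do. If there is no such $X$, we call $M$ \emph{atomic}. An atomic matroid is connected.

Say that $(M_1,p)$ has property (U$'$) if the colorings of $M_1$ in which $p$ is red are connected by unique exchanges that do not move $p$, and some unique exchange moves $p$.

\begin{lemma}\label{rten}
For every element $p$ of $R_{10}$, the pair $(R_{10},p)$ has {\rm(U$'$)}. In particular $R_{10}$ has {\rm(U)}.
\end{lemma}

This is checked in \S\ref{ss:rten}.

\begin{lemma}\label{twosum}
Let $M$ be atomic and the $2$-sum of $M_1$ and $M_2$ along $p$. If $M_1$ is graphic or $R_{10}$, and $M_2$ has {\rm(U)}, then $M$ has {\rm(U)}.
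\end{lemma}

\begin{proof}
Since $M$ is atomic, its colorings are the pairs of colorings of $M_1$ and $M_2$ that give $p$ opposite colors. If $M_1$ is graphic, it comes from a sparse graph of excess $1$ by joining its two terminals with $p$. Then $(M_1,p)$ has (U$'$), by Proposition \ref{nested} and by Lemma \ref{iso}(ii) applied at a terminal. For $R_{10}$ this is Lemma \ref{rten}.

Let $e\ne p$ lie in one summand. Its partners in $M$ are its partners other than $p$ in that summand and, if $p$ is a partner of $e$, the partners of $p$ in the other summand. So unique exchanges that do not move $p$ remain unique in $M$. In particular, colorings of $M$ that agree on $M_2$ are equivalent.

Some narrow wall of $M_1$ has $p\in K\cap C$. Hence, for either color of $p$, there is a coloring of $M_1$ in which $p$ has only one partner, and one in which $p$ is the only partner of some element. With one of these, a unique exchange of $M_2$ that moves $p$ extends to a unique exchange of $M$.
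\end{proof}

\subsection{Operations on diagrams}\label{ss:ops}
Deleting a real element amounts to deleting an edge at a flow node, or contracting one at a tension node. For contraction it is the other way around. A proper minor of $R_{10}$ is graphic or cographic. Thus every minor of the matroid of a diagram has a diagram on the same tree.

The same is true of the dual. This is an instance of duality for codes on graphs \cite{Fo}, and we recall the argument. The condition at a node $t$ defines a subspace $\mathcal A_t$ of $\F^{E_t}\oplus\bigoplus L$, where $E_t$ is the set of elements at $t$. The dot product is nondegenerate on $L$, and
\[
\sum_i d_i\bigl(\pi(x_j)+\pi(x_k)\bigr)=\sum_i d_i\,\pi(x_i)\qquad(d\in L).
\]
Hence the flow subspace and the tension subspace of one graph are orthogonal complements. The cycle space is obtained from $\bigoplus_t\mathcal A_t$ by intersecting with the diagonal at each link and projecting to the real elements. Each diagonal is its own orthogonal complement. So the cocycle space is obtained in the same way from $\bigoplus_t\mathcal A_t^\perp$. In other words, we interchange the two types of graph nodes and use $R_{10}^*\cong R_{10}$.

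Finally, consider a leaf attached by a triple link. If its subspace is the subspace of a graph $\Gamma'$ of the same type as its neighbor, we can \emph{absorb} it: glue $\Gamma'$ to the neighbor along the triples and delete the leaf. The matroid does not change. We use this in three situations.
\begin{enumerate}
\item[(a)] A leaf with at most one element can always be absorbed. Indeed, every subspace of $L$ or of $\F\oplus L$ is a flow subspace: identify some vertices of the triple, and take the element, if any, to be a loop, an edge within the triple, or a pendant edge. Taking orthogonal complements, every such subspace is also a tension subspace.
\item[(b)] The flow leaves $\Delta$ and $Y$, and the gadgets other than $\Theta$, can always be absorbed. The flow subspace of $\Delta$ is the tension subspace of $Y$, and conversely. That of the two edges $x_1x_2$, $x_1x_3$ is the tension subspace of the same graph, with the names of the edges interchanged. That of a tripod together with the edge $x_1x_2$ is the tension subspace of a triangle $x_1x_2z$ together with the edge $zx_3$.
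\item[(c)] A flow node absorbs the side $\Theta$. A tension node absorbs the side $\Theta^*$, since the pairs $(F,d)$ in which $F\subseteq\Theta^*$ has sum $d$ form the tension subspace of $K_{2,3}$.
\end{enumerate}

\subsection{Proof of Theorem \ref{mains}}
Use induction on the number of nodes and then on $|E|$. By \S\ref{ss:two} and \S\ref{ss:ops}, we may assume that the matroid $M$ has a coloring, is atomic, and has more than two elements. We are free to dualize.

\smallskip
\emph{One node.}
By Lemma \ref{rten} and duality, we may assume that $M$ is the matroid of a connected graph. This graph has a vertex $v$ of degree at most $3$. As $M$ is atomic, $v$ has three distinct neighbors. Then $M=N[G]$, where $N$ is the tripod at $v$ and $G$ is sparse of excess $3$. By Proposition \ref{odd}(i), it remains to treat $N[\Delta]=M(K_4)$.

In a coloring of $K_4$, the red tree is a path $abcd$. The red leaf move at $a$ gives $bcda$, and the blue leaf move at $c$ gives $bacd$. These two permutations generate $S_4$, so (U) holds.

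\smallskip
\emph{A leaf with a simple link.}
Let $M_1$ be the matroid of the leaf, and $M_2$ that of the rest of the diagram, with the shared element regarded as real in both. If either has no other element, $M$ is a minor of the other, and we are done by induction. Otherwise, since $M$ is connected, it is the $2$-sum of $M_1$ and $M_2$. After dualizing if necessary, Lemma \ref{twosum} applies.

\smallskip
\emph{All leaves have triple links.}
By (a), we may assume that every leaf has at least two elements. Choose a leaf, and dualize so that it carries a graph $G$ of flow type. Let $E_1$ be its edge set and $E_2=E\setminus E_1$. There is a second leaf, so $|E_2|\ge2$.

The leaf and the rest of the diagram each give a vector space that receives a linear map from $L$, and $M$ is represented in the pushout of these maps. In the pushout, $E_1$ becomes the edge set of $G$, possibly with some vertices of the triple identified. The spans of $E_1$ and $E_2$ meet inside the image of $L$. Their intersection is nonzero, because $M$ is connected.

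If the intersection is a line, then $M$ is the $2$-sum of a graphic matroid and a matroid isomorphic to a proper minor of $M$. Lemma \ref{twosum} applies.

Otherwise the triple consists of three distinct terminals, and $M=N[G]$ for a side $N$ on $E_2$. After discarding isolated vertices, $G$ is connected. As $M$ is atomic, $G$ is sparse and $\varepsilon\in\{1,2,3\}$. By (b), (c) and induction, the matroids $N[\Gamma]$ required in Propositions \ref{odd} and \ref{even} have (U). Two hypotheses remain to be checked.

If $\varepsilon=2$, then $N$ has a pure split by Lemma \ref{pure}. If $\varepsilon=1$, let $W$ be a nonempty set of inner vertices, and let $X\subseteq E$ be the complement of the set of edges that meet $W$. Then $r(X)\le r(E)-|W|$ and $|X|\le2r(X)-1$, which gives \eqref{cosparse}. \qed

\subsection{Proof of Theorem \ref{main}}
Compatible pairs have the same union and the same intersection. Restrict to the union and contract the intersection. This changes no partners, so it is enough to prove (U) for regular matroids. By \S\ref{ss:two} we may assume that $M$ is connected. By Theorem \ref{mains}, we only need a diagram for $M$.

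A connected regular matroid is obtained by $2$-sums, along a tree, from $3$-connected regular matroids. These sums become simple links. For the pieces we use the following refinement of Seymour's decomposition theorem \cite{Se}.

\begin{thm}[Aprile and Fiorini \cite{AF}; see also \cite{BMS}]
A $3$-connected regular matroid other than $R_{10}$ is obtained from graphic and cographic matroids, placed at the nodes of a tree, by performing in any order one $3$-sum for each edge of the tree. Moreover, one can arrange that at a cographic node every triangle used in a $3$-sum is the set of edges at a vertex of degree $3$ of the corresponding graph.
\end{thm}

The triangles used at one node are disjoint. The cycles of the resulting matroid come from cycles at the nodes that agree on these triangles. Each triangle $\{t_1,t_2,t_3\}$ is a cycle at both of its nodes, so it is enough to ask for agreement up to complementation within the triangle. For a cycle with indicator vector $F$, this means agreement of the vector $d\in L$ given by $d_i=F(t_j)+F(t_k)$.

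At a graphic node, delete the edges of the triangle and let $x_i$ be the vertex opposite to $t_i$. At a cographic node, delete the vertex of degree $3$ and let $x_i$ be the other end of $t_i$. The nodes become flow nodes and tension nodes, respectively, and the $3$-sums become triple links. \qed

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Proof of Lemma \ref{lift}}\label{ss:lift}
If $v$ has degree $2$, pass to a lift in which the red edge at $v$ does not end at $u$, and make the same move.

Otherwise let the reduct be $G_{ab}$, with new edge $q$, and let $c$ be the third neighbor of $v$. Let the move exchange the red edge $e$ with the blue edge $f$.

Suppose that $e=q$, say with $u=a$. In the lift $a$ is a red leaf, so the blue leaf move at $v$ exchanges $vc$ with $vb$. The red leaf move at $a$ then has cycle $D-q+va+vb$ and exchanges $va$ with $f$. This gives the lift of the result. The case $f=q$ is the reverse of this one.

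Suppose that $q\notin\{e,f\}$. If $q$ is red or $u\ne c$, then $u$ is a red leaf in the lift, and we make the same move.

It remains to treat the case in which $q$ is blue and $u=c$. Name $a$ and $b$ so that the blue path from $v$ to $u$ starts with $va$. The red leaf move at $v$ exchanges $vu$ with $va$, after which $u$ is a red leaf. If $q\notin D$, exchange $e$ with $f$, and then exchange $va$ with $vu$ by another red leaf move at $v$.

If $q\in D$, then $D$ runs from $u$ along $f$ to $a$, along $q$ to $b$, and back to $u$, ending with $e$. We continue with four moves:
\begin{enumerate}
\item the red leaf move at $u$ exchanges $e$ with $vu$;
\item the blue leaf move at $v$ exchanges $vb$ with $va$, because $u$ is a red leaf;
\item the red leaf move at $u$ exchanges $vu$ with $f$;
\item the red leaf move at $v$ exchanges $vb$ with $vu$.
\end{enumerate}
Now $f$ and $vu$ are red, while $e$, $va$ and $vb$ are blue, as required. The cycles in (1) and (3) consist of an arc of $D$ and two edges at $v$. \qed

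\subsection{Proof of Lemma \ref{iso}}\label{ss:iso}
For an edge set $X$, let $\rho(X)$ be the sum of its ranks in $H$ and in $H/S$. Call a vertex set $Z$ with $|Z|\ge2$ \emph{full} if it induces a connected graph whose edge set $X$ has $|X|=\rho(X)$. In every $S$-partition, blue then spans $Z$ in $H$ and red spans the image of $Z$ in $H/S$.

Suppose that there is no full set. We show that $a$ can be isolated in one color. This proves (i) in this case, and also (ii). Turn the edges at $a$ into loops, in the red matroid if $a\notin S$ and in the blue matroid if $a\in S$. Let $\rho'$ be the sum of the two rank functions after this change. By the union theorem, we need $|X|\le\rho'(X)$ for all $X$.

Divide $X$ into pieces, one for each component of the graph formed by $X$ after $a$ is removed. A piece consists of the edges of that component and its edges to $a$. By our choice of color, both modified rank functions are additive over the pieces. For a single piece $X$, removing $a$ leaves a connected graph, so $\rho'(X)\ge\rho(X)-1$. As there is no full set, $\rho(X)-1\ge|X|$.

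If there is a full set $Z$, contract it to one vertex, which belongs to the new set $S$ exactly when $Z$ meets $S$. An $S$-partition of $H$ or of $H+ab$ induces one of the contracted graph. Conversely, an $S$-partition of the contracted graph extends over $Z$ without changing which vertices are separated. So (i) follows by induction. \qed

\subsection{Proof of Lemma \ref{double}}\label{ss:double}
Let $n$ be the number of inner vertices. Since $G$ is connected with $2n+1$ edges, $n\ge1$. By \eqref{cosparse}, every edge meets an inner vertex. We apply the union theorem to two graphic matroids: that of $G-x$, with the edges at $x$ as loops, and that of $G-y$ with $x$ and $z$ identified, with the edges at $y$ as loops.

Divide an edge set $X$ into pieces according to the components it forms on the inner vertices. Consider a piece with inner vertex set $W$ that meets $j$ terminals. It contributes at least $2|W|-2+\min(j,2)$ to the sum of the two ranks of $X$. To see this, identify $y$ with $z$ in the first graph, which makes both ranks additive over the pieces.

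If $j\le1$, sparsity bounds the size of the piece by this number. If $j\ge2$, the piece has at most $2|W|$ edges unless it is the whole edge set. This follows from \eqref{cosparse}, applied to the inner vertices outside $W$ if there are any. If the whole edge set is one piece, it meets all three terminals, and its two ranks are $n+1$ and $n$.

So the edges divide into a spanning tree $R_1$ of $G-x$ and a spanning tree $I_1$ of the second graph. This is the required split. \qed

\subsection{Proof of Lemma \ref{exact}}\label{ss:exact}
Call a graph of excess $2$ \emph{admissible} if it is sparse and has a split. By Lemma \ref{pure}, an admissible graph has a pure split. By the same lemma, a sparse graph of excess $2$ is admissible if all its vertex sets have excess at most $2$.

It suffices to show that an admissible graph $G$ which is not a gadget has an admissible reduct with this property:
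\begin{itemize}
\item[$(*)$] a terminal that is red-isolated in a split of the reduct is red-isolated in some lift.
\end{itemize}
Deleting an inner vertex of degree $2$ gives such a reduct, so assume that there is none. For a vertex with neighbors $a,b,c$, the reduct $G_{ab}$ satisfies $(*)$ whenever $c$ is inner.

Call an inner vertex \emph{heavy} if it has at least two terminal neighbors. Suppose that some inner vertex $v$ of degree $3$ is not heavy. Proposition \ref{dich} and \eqref{redsparse}, applied to a pure split, give an admissible reduct at $v$. We are done unless $v$ has neighbors $a,b,y$ with $y$ a terminal, and $G_{ab}$ is the only admissible reduct at $v$.

In that case $(*)$ can fail only for a split of $G_{ab}$ in which $y$ is red-isolated and the new edge is blue. Delete that edge. If the blue component of $a$ or $b$ now has no terminal, join that vertex to $y$ by a blue edge. Otherwise join to $y$ one of $a,b$ whose blue component avoids $y$. We get a split of, say, $G_{ay}$ in which $y$ is red-isolated. A tight set of $G_{ay}$ would contain $y$ and be connected in red, so there is none. Thus $G_{ay}$ is admissible, a contradiction.

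We may now assume that the set $W$ of inner vertices that are not heavy contains only vertices of degree at least $4$. At each heavy vertex choose two edges to terminals, its \emph{base edges}. Their terminal ends form its \emph{base}. There are $2|W|+2$ other edges. If $|W|\ge2$, the degrees in $W$ would add up to at most $(2|W|+2)+(2|W|-3)<4|W|$. So $|W|\le1$. Note that a tight set with $j$ terminals has excess $2j-2$.

Suppose that $W=\{u\}$. The only edges besides the base edges are four edges at $u$. Take an inner neighbor $v$ of $u$, with base $xy$. It has degree $3$. In the reduct $G-v+xy$, every vertex set has excess at most $2$, with equality only if it contains $u$. A tight set $S$ of the reduct would contain $x$ and $y$, hence also $u$, and then $S+v$ would be tight in $G$. So the reduct is admissible.

Suppose that $W=\varnothing$. There are two edges besides the base edges. If neither joins two inner vertices, $G$ is a gadget. So let one of them join the inner vertices $v$ and $a$, and call the other $g$. As $G$ is simple, we may assume that $g$ does not meet $v$. Let $xy$ be the base of $v$.

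In $G-v+xy$ every set has excess at most $2$, so we are done unless there is a tight set $S$. Such a set contains both ends of $g$, its terminals are exactly $x$ and $y$, and all its inner vertices have base $xy$. The base of $a$ is not $xy$, since otherwise $S\cup\{a,v\}$ would be tight in $G$. Hence $a\notin S$, and $a$ has degree $3$.

Now take the reduct at $a$ that joins the two terminals of its base. A tight set $S'$ there would have the analogous description, with a different base. Then $S\cap S'$ would be a single terminal and would contain both ends of $g$, which is impossible. So this reduct is admissible.

In each of the last three reducts the third neighbor is inner, so $(*)$ holds. \qed

\subsection{Proof of Lemma \ref{rten}}\label{ss:rten}
The matroid $R_{10}$ is represented by the ten vectors of weight $3$ in $\F^5$. Identify each with the complementary edge of $K_5$. The cycles of the matroid are then the edge sets of even size with all degrees even. So the bases are the connected spanning subgraphs with exactly one cycle, of odd length.

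The complement of a triangle with two pendant edges at one vertex has an isolated vertex. The complement of a triangle with a pendant path of length two contains a $4$-cycle. Hence in a coloring either both colors are pentagons, or both are \emph{bulls}, that is, triangles with pendant edges at two different vertices.

In the red pentagon $12345$, the only partner of $12$ is $35$, and the exchange produces a bull. Thus some unique exchange moves $p$, and every pentagon is joined to a bull without moving $p$.

Write $(u,a,c,b,w)$ for the red bull formed by the path $uacbw$ and the \emph{chord} $ab$. The only partner of the red edge $ua$ is $uc$, which gives $(u,c,a,b,w)$. The only partner of the blue edge $ub$ is $cb$, which gives $(c,a,u,b,w)$. With their mirror images, these unique exchanges interchange the middle entry with any other entry.

If $p=ua$, the passage to $(c,a,u,b,w)$ places $p$ at the middle vertex. If $p=ac$, the passage to $(u,a,b,c,w)$ makes $p$ the chord. Neither moves $p$. Finally, when $p$ is the chord, the first, middle and last entries can be permuted arbitrarily without moving $p$. This reaches every bull with chord $p$. \qed

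\end{document}
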